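\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title[Hamilton--Jacobi systems with arbitrary monotone coupling]
{The large-time behavior of Hamilton--Jacobi systems with arbitrary monotone coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large-time behavior; Hamilton--Jacobi equations; weakly coupled systems; nonconvex coupling; extremal curves; viscosity solutions}
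\subjclass[2020]{35B40, 35F55, 49L25}

\begin{abstract}
We study the large-time behavior of quasi-monotone weakly coupled systems of Hamilton--Jacobi equations on the torus, without assuming that the coupling is linear, convex or irreducible. If the Hamiltonians are locally uniformly convex in the gradient and locally Lipschitz in the unknowns, then every solution converges as soon as a stationary solution exists. Strict convexity suffices when the coupling is strictly monotone. The first result is sharp. Convergence fails, already for two equations in dimension two, if quadratic convexity is replaced by convexity of any order $q>2$, or if the Lipschitz coupling is replaced by a H\"older one. Thus strict and uniform convexity, which give the same convergence theorem for single equations and for linear couplings, lead to different behavior for general systems.
\end{abstract}

\maketitle

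\section{Introduction and Main Results}

This paper concerns control problems in which the state changes at random times, and in which the rates of these changes are themselves controlled, possibly by an opponent. Dynamic programming leads to systems such as
\[
(u_i)_t+G_i(x,Du_i)+\min_a\max_b\sum_{j=1}^m c^{ab}_{ij}(x)(u_i-u_j)=0,
\qquad c^{ab}_{ij}\ge0.
\]
The coupling here is monotone, but in general it is neither convex nor concave. We consider the general problem
\[
\mathrm{(C)}\qquad
\begin{cases}
(u_i)_t+H_i(x,Du_i,u)=0&\text{in }\T^n\times(0,\infty),\\
u_i(x,0)=g_i(x)&\text{on }\T^n,
\end{cases}
\qquad i=1,\dots,m,
\]
where $\T^n=\R^n/2\pi\Z^n$, $u=(u_1,\dots,u_m)$ and $g\in C(\T^n)^m$. Solutions are continuous viscosity solutions, and $\one=(1,\dots,1)$. The following two conditions are always in force.
\begin{itemize}
\item[(A1)] Each $H_i:\T^n\times\R^n\times\R^m\to\R$ is continuous, and $H_i(x,p,u)\to\infty$ as $|p|\to\infty$, uniformly for $x\in\T^n$ and $u$ in bounded sets.
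\item[(A2)] $H_i(x,p,u)\ge H_i(x,p,v)$ whenever $u_i-v_i=\max_j(u_j-v_j)\ge0$.
\end{itemize}
Condition (A2) is the usual monotonicity condition behind the comparison principle; see \cite{EL,IK}. It says that $H_i$ is nonincreasing in $u_j$ for $j\ne i$, and nondecreasing in the direction $\one$.

If $u(\cdot,t)$ converges uniformly as $t\to\infty$, its limit solves
\[
\mathrm{(E)}\qquad H_i(x,Dv_i,v)=0\quad\text{in }\T^n,\qquad i=1,\dots,m.
\]
The question is whether the solvability of (E) is also sufficient for convergence. We answer it under the following assumptions.
\begin{itemize}
\item[(A3)] For each $R>0$ there is $C_R$ such that $|H_i(x,p,u)-H_i(x,p,v)|\le C_R|u-v|$ for $|p|,|u|,|v|\le R$.
\item[(A4)] For each $R>0$ there is $\theta_R>0$ such that $p\mapsto H_i(x,p,u)-\theta_R|p|^2$ is convex on $\{|p|\le R\}$ for $|u|\le R$.
\end{itemize}

\begin{thm}[Main Result]\label{thm:main}
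Assume {\rm(A1)--(A4)}, and assume that {\rm(E)} has a solution. Then for every $g\in C(\T^n)^m$ there is a solution $v$ of {\rm(E)} such that the solution $u$ of {\rm(C)} satisfies
\[
u(\cdot,t)\to v\quad\text{uniformly on }\T^n\text{ as }t\to\infty.
\]
\end{thm}

Less convexity is needed if the coupling does not degenerate. Let $J_i(x)$ be the set of indices $j\neq i$ for which the function $(p,u)\mapsto H_i(x,p,u)$ actually depends on $u_j$.
\begin{itemize}
\item[(A5)] For all $i$ and $(x,p,u)$, the function $H_i$ is strictly convex in $p$, and strictly decreasing in $u_j$ for every $j\in J_i(x)$.
\end{itemize}

\begin{thm}\label{thm:strict}
Theorem {\rm\ref{thm:main}} remains true if {\rm(A4)} is replaced by {\rm(A5)}.
\end{thm}

When the coupling depends only on the differences $u_i-u_j$, one subtracts an ergodic constant first. A simple condition for its existence is the following.
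\begin{itemize}
\item[(A6)] $H_i(x,p,u+r\one)=H_i(x,p,u)$ for all $r\in\R$. Moreover $H_i(x,p,u)\to\infty$, uniformly in $(x,p)$, as $u_i-\min_ju_j\to\infty$ with $u_i=\max_ju_j$.
\end{itemize}

\begin{cor}\label{cor:ergodic}
Assume {\rm(A1)--(A3)}, {\rm(A6)}, and either {\rm(A4)} or {\rm(A5)}. There is $c\in\R$ such that, for every $g\in C(\T^n)^m$, the function $u(\cdot,t)+ct\one$ converges uniformly to a solution of $H_i(x,Dv_i,v)=c$, $i=1,\dots,m$.
\end{cor}

One might expect Theorem \ref{thm:main} to hold for all strictly convex Hamiltonians and all continuous monotone couplings. This is false. We write $r_+=\max\{r,0\}$.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $q\ge2$ and $0<\alpha\le1$, with $(q,\alpha)\ne(2,1)$. There are $\mu>0$ and real-analytic maps $b_1,b_2,P_1,P_2:\T^2\to\R^2$ such that the Hamiltonians
\begin{equation}\label{eq:example}
H_i(x,p,u)=b_i(x)\cdot p+\mu|p-P_i(x)|^q-(u_j-u_i)_+^{\alpha},
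\qquad\{i,j\}=\{1,2\},
\end{equation}
have the following properties. Problem {\rm(E)} has a solution, but the solution of {\rm(C)} with $g_1=g_2=\cos x_1$ satisfies
\[
u_i(0,2l\pi)=1,\qquad u_i(0,(2l+1)\pi)\le-1\qquad\text{for }l=0,1,2,\dots
\]
\end{thm}

The excluded pair $(2,1)$ is covered by Theorem \ref{thm:main}. The case $\alpha=1$, $q>2$ shows that (A4) cannot be weakened to convexity of any higher order, and that strict monotonicity cannot be dropped from (A5). The case $q=2$, $\alpha<1$ shows that (A3) cannot be weakened to H\"older continuity.

Let us review the earlier work. For single equations, convergence was proved by Namah and Roquejoffre \cite{NR} under a structural condition, and by Fathi \cite{F} for smooth uniformly convex Hamiltonians. Barles and Souganidis \cite{BS}, Davini and Siconolfi \cite{DS} and Ishii \cite{I08} showed that strict convexity is enough, and \cite{BS} also covers some nonconvex Hamiltonians. Single equations depending monotonically on the unknown were treated in \cite{SWY}. For recent results on rates, see \cite{CZ}.

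For systems with linear coupling, special cases were obtained in \cite{CLLN,MT1}. Mitake and Tran \cite{MT} and Nguyen \cite{N} then treated strictly convex Hamiltonians. The main theorem of \cite{MT}, which is the starting point of this paper, is the case $H_i=G_i(x,p)+c_i(u_i-u_j)$ of Corollary \ref{cor:ergodic}. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} allowed degenerate diffusions, again with linear coupling. The stochastic Lagrangian framework for linear couplings was developed in \cite{DSZ}, and Ni \cite{Ni} studied nonlinear systems without monotonicity. To our knowledge, no general convergence theorem was available for nonconvex monotone couplings.

The related vanishing discount problem behaves differently. There Ishii and Jin \cite{IJ} proved convergence when $H_i$ is jointly convex in $(p,u)$. Ishii \cite{I20} showed that convergence can fail for a monotone system that is convex in $p$ alone.

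The proofs for linear couplings compare $u$ with a stationary solution. They use that the difference of the two is monotone, on average, along optimal trajectories. This property comes from convexity in $(p,u)$, and it is lost when an opponent controls the switching. We therefore compare $u$ with its own time translates instead.

Suppose that a bounded solution defined for all $t\in\R$ is not stationary. Take the best constant $a$ in
\[
u_i(x,t+h)-u_i(x,t)\le a|h|^{1/2}.
\]
The right side is strictly concave in $h\neq0$. So at a contact point, the graph of $u_i$ separates from its tangent line in time at least quadratically. Extremal curves of the $i$-th equation stay in the contact set, and rescaling time along them flattens this separation. The other components can oppose the flattening only at times when they are close to contact without being in contact. The measure of this set of times tends to zero with the scale. Under (A4) the flattening wins. For weaker convexity it can lose, and this is how we construct the examples.

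The rescaling of extremal curves is taken from \cite{DS,I08,MT}. Testing against a concave modulus of continuity is familiar from the method of Ishii and Lions \cite{IL}. What is new is the second-order analysis of the contact set, which replaces convexity of the coupling. We use no representation formula for the system, and we treat only first-order equations.

Section \ref{sec:pre} collects basic facts. Extremal curves are constructed in Section \ref{sec:ext}, and the key estimate along them is proved in Section \ref{sec:stab}. Section \ref{sec:conv} contains the proofs of Theorems \ref{thm:main} and \ref{thm:strict} and of Corollary \ref{cor:ergodic}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:ex}. The Appendix recalls why (C) is well posed.

\section{Preliminaries}\label{sec:pre}

Only (A1) and (A2) are used in this section. Inequalities between vectors are componentwise. The first proposition is standard, and its proof is recalled in the Appendix.

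\begin{prop}\label{prop:wp}
\begin{enumerate}
\item[(i)] If $u$ is a subsolution and $w$ is a supersolution of the equations in {\rm(C)}, then $t\mapsto\max_{i,x}(u_i-w_i)_+(x,t)$ is nonincreasing.
\item[(ii)] Problem {\rm(C)} has a unique solution for every $g\in C(\T^n)^m$.
\item[(iii)] If $g$ is Lipschitz and the solution is bounded, then the solution is Lipschitz on $\T^n\times[0,\infty)$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:stat}
If {\rm(E)} has a Lipschitz subsolution $\ul v$ and a supersolution $\ol v\ge\ul v$, then it has a solution $v$ with $\ul v\le v\le\ol v$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:wp}, the solution of (C) with $g=\ul v$ is nondecreasing in $t$, bounded above by $\ol v$, and Lipschitz. It converges uniformly, and its limit solves (E) by stability.
\end{proof}

The next lemma is a version of the usual chain rule for subsolutions; compare \cite{I08,MT}.

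\begin{lem}\label{lem:chain}
Let $w$ be Lipschitz on $\T^n\times\R$ with $|Dw|\le R$. Suppose that $w_t+G(x,t,Dw)\le0$ a.e., where $G$ is continuous. Then every Lipschitz curve $\gam$ satisfies
\[
\frac{d}{dt}w(\gam(t),t)\le\max_{|p|\le R}\big\{p\cdot\dot\gam(t)-G(\gam(t),t,p)\big\}
\quad\text{for a.e. }t.
\]
\end{lem}

\begin{proof}
Put $G^*(x,t,\xi)=\max_{|p|\le R}\{p\cdot\xi-G(x,t,p)\}$. For each $\xi\in\R^n$ we have $w_t+Dw\cdot\xi\le G^*(x,t,\xi)$ a.e. Hence the mollifications $w^\delta$ satisfy
\[
w^\delta_t+Dw^\delta\cdot\xi\le G^*(x,t,\xi)+o(1)
\]
everywhere, locally uniformly in $(x,t,\xi)$ as $\delta\to0$. Take $(x,\xi)=(\gam(t),\dot\gam(t))$, integrate over an arbitrary compact interval, and let $\delta\to0$.
\end{proof}

\section{Existence of Extremal Curves}\label{sec:ext}

In this section and the next we assume (A1)--(A3) and either (A4) or (A5). In both cases $H_i$ is strictly convex in $p$. An \emph{entire solution} is a bounded Lipschitz solution of the equations in (C) on $\T^n\times\R$.

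Let $u$ be an entire solution, and let $R$ be a bound for $|u|$, $|Du_i|$ and $|(u_i)_t|$. We freeze the coupling by setting
\[
K_i(x,t,p)=H_i(x,p,u(x,t)),\qquad
L_i(x,t,\xi)=\max_{|p|\le R}\{p\cdot\xi-K_i(x,t,p)\}.
\]
Then $u_i$ solves the single equation $(u_i)_t+K_i(x,t,Du_i)=0$. The function $L_i$ is continuous, and it is convex in $\xi$. Its maximizer $\bar p_i(x,t,\xi)$ is unique, and therefore continuous. Since $K_i$ is convex in $p$ and bounded for $|p|\le R+1$, it is Lipschitz in $p$ on $\{|p|\le R\}$, uniformly in $(x,t)$.

A Lipschitz curve $\gam:[t_0-1,t_0]\to\T^n$ is an \emph{extremal curve} for $(i,x,t_0)$ if $\gam(t_0)=x$ and
\begin{equation}\label{eq:extremal}
\frac{d}{dt}u_i(\gam(t),t)=L_i(\gam(t),t,\dot\gam(t))\quad\text{for a.e. }t.
\end{equation}

\begin{thm}\label{thm:ext}
Every $(i,x,t_0)$ has an extremal curve.
\end{thm}

\begin{proof}
Regard $u_i$ as a periodic function on $\R^n\times\R$. For $k\in\mathbb N$ set
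\[
w^k(x,t)=\min_{(y,s)}\Big\{u_i(y,s)+\frac k2\big(|x-y|^2+|t-s|^2\big)\Big\}.
\]
Then $w^k\to u_i$ uniformly.

Given $(x,t)$, let $(y,s)$ be a minimizer, and put $p=k(x-y)$ and $r=k(t-s)$. The pair $(p,r)$ is a subdifferential of $u_i$ at $(y,s)$. Hence $|p|,|r|\le R$ and $r+K_i(y,s,p)\ge0$. It follows that $r+K_i(x,t,p)\ge-o(1)$, uniformly as $k\to\infty$.

Choose a subgradient $\xi$ of $K_i(x,t,\cdot)$ at $p$. Then $|\xi|\le C$ and $L_i(x,t,\xi)=p\cdot\xi-K_i(x,t,p)$. Put $\tau=k^{-2}$. Using the same $(y,s)$ as a competitor, we obtain
\begin{align*}
w^k(x-\tau\xi,t-\tau)&\le w^k(x,t)-\tau(p\cdot\xi+r)+Ck\tau^2\\
&\le w^k(x,t)-\tau L_i(x,t,\xi)+\tau\,o(1).
\end{align*}
Starting from $(x,t_0)$ and repeating this step $k^2$ times gives a polygonal curve $\gam_k$ with $|\dot\gam_k|\le C$ and
\[
u_i(x,t_0)-u_i(\gam_k(t_0-1),t_0-1)\ge\int_{t_0-1}^{t_0}L_i(\gam_k,t,\dot\gam_k)\,dt-o(1).
\]
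A subsequence converges uniformly to a Lipschitz curve $\gam$. Since $L_i$ is convex in $\xi$, the integral is lower semicontinuous, and $\gam$ satisfies the same inequality without the error term. By Lemma \ref{lem:chain}, the inequality $\le$ holds a.e.\ in \eqref{eq:extremal}. Therefore equality holds a.e.
\end{proof}

The following lemma estimates the cost of a small change of speed.

\begin{lem}\label{lem:speed}
There is a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$ such that
\[
\max_{|p|\le R}\{p\cdot\xi-(1-\lam)K_i(x,t,p)\}
\le L_i(x,t,\xi)+\lam K_i\big(x,t,\bar p_i(x,t,\xi)\big)+|\lam|\,\omega(|\lam|)
\]
for all $i,x,t,\xi$ and $|\lam|\le1/2$. Under {\rm(A4)} one can take $\omega(r)=C_1r$ for some constant $C_1$.
\end{lem}

\begin{proof}
For $0\le d\le2R$, let $\rho(d)$ be the minimum of
\[
H_i(x,p,v)+H_i(x,p',v)-2H_i\big(x,\tfrac12(p+p'),v\big)
\]
over all $i$ and $x$ and all $|v|,|p|,|p'|\le R$ with $|p-p'|\ge d$. The function $\rho$ is nondecreasing. By strict convexity and compactness, $\rho(d)>0$ for $d>0$. Under (A4), $\rho(d)\ge\theta_Rd^2/2$.

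Write $K=K_i(x,t,\cdot)$, $L=L_i(x,t,\xi)$ and $\bar p=\bar p_i(x,t,\xi)$. The value of $p\cdot\xi-K(p)$ at the midpoint of $p$ and $\bar p$ is at most $L$. This gives $p\cdot\xi-K(p)\le L-\rho(|p-\bar p|)$ for $|p|\le R$. Thus
\[
p\cdot\xi-(1-\lam)K(p)\le L+\lam K(\bar p)+C|\lam||p-\bar p|-\rho(|p-\bar p|).
\]
The function $\omega(r)=\sup_{0\le d\le2R}\{Cd-\rho(d)/r\}$ has the required properties. Under (A4) it is at most $C^2r/(2\theta_R)$.
\end{proof}

\section{Stability of the Contact Set along Extremal Curves}\label{sec:stab}

Suppose that there is an entire solution $u$ that depends on $t$. We shall reach a contradiction in Section \ref{sec:conv}. The number
\[
a=\sup\Big\{\frac{u_i(x,t+h)-u_i(x,t)}{|h|^{1/2}}\ :\ 1\le i\le m,\ x\in\T^n,\ t\in\R,\ h\ne0\Big\}
\]
is positive. The quotient is at most $C\min\{|h|^{1/2},|h|^{-1/2}\}$, so $a$ is finite. For the same reason, we can choose a maximizing sequence $(i_0,x_k,t_k,h_k)$ with $x_k\to x_0$ and $h_k\to h_0\ne0$.

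Replace $u$ by a locally uniform limit of a subsequence of $u(\cdot,\cdot+t_k)$. This is again an entire solution, and it satisfies
\begin{equation}\label{eq:modulus}
u_i(x,t+h)-u_i(x,t)\le\psi(h):=a|h|^{1/2}\quad\text{for all }i,x,t,h,
\end{equation}
with equality at $(i_0,x_0,0,h_0)$.

Put $z=\psi'(h_0)$ and $\ep_0=\min\{|h_0|/2,1\}$. For $|\ep|\le\ep_0$ define
\begin{align*}
\ell(\ep)&=\psi(h_0)+z\ep,\\
E_i(x,t,\ep)&=u_i(x,t)-u_i(x,t+h_0+\ep)+\ell(\ep),\\
F_i(x,t,\ep)&=\min\Big\{\ell(\ep),\ \min_{j\in J_i(x)\cup\{i\}}E_j(x,t,\ep)\Big\}.
\end{align*}
The sets $\{x:j\in J_i(x)\}$ are open, so $F_i$ is Borel measurable. Since $\psi''<0$ away from the origin, there is $\kappa>0$ such that $\ell(\ep)\ge\psi(h_0+\ep)+\kappa\ep^2$. By \eqref{eq:modulus},
\begin{equation}\label{eq:gap}
E_i(x,t,\ep)\ge\kappa\ep^2,\qquad \ell(\ep)\ge\psi(h_0/2)>0,\qquad 0\le F_i\le E_i.
\end{equation}
The \emph{contact set}
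\[
\cM=\{(i,x,t):E_i(x,t,0)=0\}
\]
is not empty, since it contains $(i_0,x_0,0)$.

\begin{thm}[Scaling Result]\label{thm:scaling}
There is $\Lambda>0$ with the following property. Let $(i,x,t_0)\in\cM$, let $\gam$ be an extremal curve for it, and write $X_s=(\gam(t_0-s),t_0-s)$ for $0\le s\le1$.
\begin{enumerate}
\item[(i)] We have $(i,X_s)\in\cM$ for all $s$. Under {\rm(A5)}, for a.e.\ $s$ we also have $(j,X_s)\in\cM$ for every $j\in J_i(\gam(t_0-s))$.
\item[(ii)] If $|\ep|,|\lam|\le\ep_0/2$, then
\begin{multline}\label{eq:key}
e^{-\Lambda}E_i(X_1,\ep+\lam)+\int_0^1\Lambda e^{-\Lambda s}F_i(X_s,\ep+\lam s)\,ds\\
\le E_i(x,t_0,\ep)+|\lam|\,\omega(|\lam|).
\end{multline}
\end{enumerate}
\end{thm}

We first estimate the coupling. The estimate is one-sided, and it needs no convexity in $u$.

\begin{lem}\label{lem:coupling}
There is $\Lambda>0$ such that, for all $i,x,t$ and all $|p|\le R$, $|\ep|\le\ep_0$,
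\[
H_i\big(x,p,u(x,t+h_0+\ep)\big)\ge K_i(x,t,p)-\frac\Lambda2\,(E_i-F_i)(x,t,\ep).
\]
\end{lem}

\begin{proof}
We omit the arguments $(x,t,\ep)$. Put $U=u(x,t+h_0+\ep)$, so that $U_j-u_j=\ell-E_j$. Define $V\in\R^m$ by
\[
V_i=U_i+E_i-F_i,\qquad V_j=U_j\ \ (j\in J_i(x)),\qquad V_j=u_j\ \ \text{otherwise}.
\]
Then $V_i-u_i=\ell-F_i$. By the definition of $F_i$, this number is nonnegative and is at least $V_j-u_j$ for every $j$. Hence (A2) gives $H_i(x,p,V)\ge H_i(x,p,u)=K_i(x,t,p)$.

The vectors $U$ and $V$ range over a bounded set. Among the variables on which $H_i(x,\cdot,\cdot)$ depends, they differ only in the $i$-th. So (A3) gives $H_i(x,p,V)\le H_i(x,p,U)+C(E_i-F_i)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:scaling}}]
\emph{Step 1: a differential inequality.}
Fix $|\ep|,|\lam|\le\ep_0/2$ and set
\[
U(x',t)=u\big(x',t+h_0+\ep+\lam(t_0-t)\big),\qquad y(s)=E_i(X_s,\ep+\lam s).
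\]
The function $U_i$ satisfies $(U_i)_t+(1-\lam)H_i(x',DU_i,U)=0$ a.e. Moreover
\[
y(s)=u_i(X_s)-U_i(X_s)+\ell(\ep+\lam s).
\]
By \eqref{eq:extremal} and Lemma \ref{lem:chain}, for a.e.\ $s$,
\begin{equation}\label{eq:diff1}
y'(s)\le\max_{|p|\le R}\big\{p\cdot\dot\gam-(1-\lam)H_i(\gam,p,U(X_s))\big\}-L_i(X_s,\dot\gam)+z\lam,
\end{equation}
where $\gam$ and $\dot\gam$ are evaluated at $t_0-s$. Put
\[
\zeta(s)=z+K_i\big(X_s,\bar p_i(X_s,\dot\gam)\big).
\]
This bounded measurable function does not depend on $\ep$ or $\lam$. Since $0<1-\lam\le2$, Lemmas \ref{lem:coupling} and \ref{lem:speed} turn \eqref{eq:diff1} into
\begin{equation}\label{eq:diff2}
y'(s)\le\lam\zeta(s)+|\lam|\,\omega(|\lam|)+\Lambda\big(y(s)-F_i(X_s,\ep+\lam s)\big).
\end{equation}

\emph{Step 2: proof of {\rm(i)}.}
Take $\ep=\lam=0$. Then $y\ge0$, $y(0)=0$ and $y'\le\Lambda y$. Hence $y\equiv0$, which is the first assertion.

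Now assume (A5). Consider a time $s$ at which \eqref{eq:diff1} holds and $E_j(X_s,0)>0$ for some $j\in J_i(\gam(t_0-s))$. At $X_s$ we have $U=u+\ell(0)\one-E$, with $E\ge0$ and $E_i=0$. By (A5) and (A2),
\[
H_i(\gam,p,U)>H_i(\gam,p,u+\ell(0)\one)\ge K_i(X_s,p)\quad\text{for every }p.
\]
The right side of \eqref{eq:diff1} is then negative, while its left side is zero. So such times form a null set.

\emph{Step 3: $\zeta=0$ a.e.}
Fix $0\le s_1<s_2\le1$ and take $\ep=-\lam s_1$. By (i), $E_i(X_s,0)=0$ for all $s$. Since $E_i$ is Lipschitz in $\ep$, we have $y(s_1)=0$ and $0\le y\le C|\lam|(s_2-s_1)$ on $[s_1,s_2]$. Integrating \eqref{eq:diff2} and using $F_i\ge0$ gives
\[
0\le y(s_2)\le\lam\int_{s_1}^{s_2}\zeta\,ds+|\lam|\,\omega(|\lam|)(s_2-s_1)+C|\lam|(s_2-s_1)^2.
\]
Divide by $|\lam|$ and let $\lam\to0$ from either side. We obtain $|\int_{s_1}^{s_2}\zeta\,ds|\le C(s_2-s_1)^2$. Lebesgue's differentiation theorem shows that $\zeta=0$ a.e.

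\emph{Step 4: proof of {\rm(ii)}.}
By Step 3, inequality \eqref{eq:diff2} reads
\[
(e^{-\Lambda s}y)'\le e^{-\Lambda s}\big(|\lam|\,\omega(|\lam|)-\Lambda F_i(X_s,\ep+\lam s)\big).
\]
Integration over $[0,1]$ gives \eqref{eq:key}.
\end{proof}

\begin{rem}\label{rem:weights}
The weights on the left of \eqref{eq:key} form a probability measure on $[0,1]$,
\[
\nu=\Lambda e^{-\Lambda s}\,ds+e^{-\Lambda}\delta_1,
\qquad\text{with mean}\quad\bar s=\int s\,d\nu>0.
\]
It is essential that the total mass is exactly one. Discarding the term with $F_i$ would only give an upper bound for $E_i$, and such a bound is compatible with \eqref{eq:gap}.
\end{rem}

\section{The Proof of Convergence}\label{sec:conv}

The convergence theorems follow from a Liouville property.

\begin{thm}\label{thm:liouville}
Assume {\rm(A1)--(A3)} and either {\rm(A4)} or {\rm(A5)}. Then every entire solution is independent of $t$.
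\end{thm}

\begin{proof}
Suppose not, and use the notation of Section \ref{sec:stab}.

\emph{Case 1: {\rm(A4)} holds.}
For every $(i,x,t)$, define
\[
\beta_i(x,t)=\liminf_{\ep\downarrow0}\frac{E_i(x,t,\ep)}{\ep^2},
\qquad
\beta=\inf_{i,x,t}\beta_i(x,t).
\]
By \eqref{eq:gap}, $\beta\ge\kappa$. Outside $\cM$ we have $\beta_i(x,t)=\infty$. On the other hand, \eqref{eq:key} with $\ep=0$ gives $E_i(X_1,\lam)\le e^{\Lambda}C_1\lam^2$. Thus $0<\beta<\infty$.

There are finitely many components, and $\ell(0)>0$. Therefore
\begin{equation}\label{eq:pointwise}
\liminf_{\ep\downarrow0}\frac{F_i(x,t,\ep)}{\ep^2}\ge\beta
\quad\text{at every point }(i,x,t).
\end{equation}

Take any $(i,x,t_0)$ with $\beta_i(x,t_0)<\infty$. This point lies in $\cM$. Fix an extremal curve for it, and choose $\ep_k\downarrow0$ such that $E_i(x,t_0,\ep_k)/\ep_k^2\to\beta_i(x,t_0)$. Given $r>0$, apply \eqref{eq:key} with $\ep=\ep_k$ and $\lam=r\ep_k$, for $k$ large, and divide by $\ep_k^2$. The points $X_s$ do not depend on $k$. So \eqref{eq:pointwise} and Fatou's lemma give
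\[
\beta\int(1+rs)^2\,d\nu(s)\le\beta_i(x,t_0)+C_1r^2.
\]
The left side is at least $\beta(1+2r\bar s)$. Taking the infimum over $(i,x,t_0)$, we find
\[
2\beta\bar s\le C_1r\quad\text{for every }r>0.
\]
This contradicts $\beta>0$.

\emph{Case 2: {\rm(A5)} holds.}
Put
\[
\phi(\ep)=\inf_{(i,x,t)\in\cM}E_i(x,t,\ep).
\]
This function is Lipschitz, $\phi(0)=0$, and $\phi(\ep)\ge\kappa\ep^2$. Choose $\ep_1\in(0,\ep_0/2)$ such that $\phi\le\ell$ on $[0,\ep_1]$.

Let $\ep,\lam>0$ with $\ep+\lam\le\ep_1$. For any extremal curve of a point of $\cM$, Theorem \ref{thm:scaling}(i) gives
\[
E_i(X_1,\ep+\lam)\ge\phi(\ep+\lam),\qquad
F_i(X_s,\ep+\lam s)\ge\phi(\ep+\lam s)\quad\text{for a.e. }s.
\]
Insert these bounds into \eqref{eq:key} and take the infimum over $(i,x,t_0)\in\cM$. We obtain
\[
\int\big(\phi(\ep+\lam s)-\phi(\ep)\big)\,d\nu(s)\le\lam\,\omega(\lam).
\]
Dividing by $\lam$ and letting $\lam\downarrow0$ shows that $\bar s\,\phi'(\ep)\le0$ at every point of differentiability in $(0,\ep_1)$. Hence $\phi(\ep_1)\le\phi(0)=0$. This contradicts $\phi(\ep_1)\ge\kappa\ep_1^2$.
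\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:strict}}]
Suppose first that $g$ is Lipschitz. Comparison with a solution of (E) shows that $u$ is bounded. By Proposition \ref{prop:wp}(iii), $u$ is Lipschitz. Hence, for some $t_k\to\infty$, the functions $u(\cdot,\cdot+t_k)$ converge locally uniformly on $\T^n\times\R$ to an entire solution. By Theorem \ref{thm:liouville}, this limit is a solution $v$ of (E).

By Proposition \ref{prop:wp}(i), the quantity $\max_{i,x}|u_i(x,t)-v_i(x)|$ is nonincreasing in $t$. It tends to zero along $t_k$, so it tends to zero as $t\to\infty$.

For general $g$, choose Lipschitz functions $g^k\to g$ uniformly. By Proposition \ref{prop:wp}(i), the corresponding solutions converge to $u$ uniformly on $\T^n\times[0,\infty)$. Each of them has a uniform limit as $t\to\infty$, and therefore so does $u$. The limit solves (E) by stability.
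\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:ergodic}}]
Let $C_0=\max_{i,x}|H_i(x,0,0)|$ and $\delta>0$. The Hamiltonians $H_i+\delta u_i$ satisfy (A1) and (A2). For their stationary problem, $-(C_0/\delta)\one$ is a subsolution and $(C_0/\delta)\one$ is a supersolution. Lemma \ref{lem:stat} gives a solution $v^\delta$ with $|\delta v_i^\delta|\le C_0$. It is Lipschitz by (A1), and
\[
H_i(x,Dv_i^\delta,v^\delta)\le C_0\quad\text{a.e., for every }i.
\]
At a.e.\ $x$, apply this inequality to an index $i$ at which $v_i^\delta(x)$ is largest. By (A6), $\max_jv_j^\delta-\min_jv_j^\delta\le C$, with $C$ independent of $\delta$. The invariance in (A6), together with (A1), then bounds $|Dv_i^\delta|$ independently of $\delta$.

Along a subsequence, $v^\delta-v_1^\delta(0)\one$ converges uniformly and $-\delta v^\delta\to c\one$ for some $c\in\R$. The limit solves $H_i(x,Dv_i,v)=c$. Now apply Theorem \ref{thm:main} or Theorem \ref{thm:strict} to $H_i-c$ and $u+ct\one$.
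\end{proof}

\section{Examples of Non-convergence}\label{sec:ex}

The examples trap a solution between a time-periodic subsolution and a time-periodic supersolution. The contact sets of the two components cross each other. At distance $d$ from contact, convexity causes a loss of order $d^q$ per period. Near a crossing of order $k$, the coupling returns an amount of order $d^{2\alpha+1/k}$. For large $k$ this pays for the loss.

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}}]
\emph{Step 1: the system and a supersolution.}
Our assumptions give $q>2\alpha$. Fix an odd positive integer $k$ with $1/k\le q-2\alpha$, and put
\[
\sigma=\tfrac12(q-1/k)\ge\max\{\alpha,\tfrac12\},\qquad
A_1(s)=0,\qquad A_2(s)=\pi\sin^ks.
\]
Define
\[
b_i(x)=\big(1,A_i'(x_1)\big),\qquad
P_i(x)=\big(-\sin(x_2-A_i(x_1)),\,0\big).
\]
The constant $\mu$ will be chosen last. The Hamiltonians \eqref{eq:example} satisfy (A1) and (A2). Set
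\[
w(x,t)=\cos(x_1-t),\qquad \eta_i(x,t)=x_2-A_i(x_1)-x_1+t.
\]
The operator $\partial_t+b_i\cdot D$ annihilates both $w$ and $\eta_i$. In particular $\ol u=(w,w)$ is a supersolution.

In the rest of the proof, for an angle $\eta$ the symbol $|\eta|$ denotes its distance to $2\pi\Z$. The constants $C$ depend only on $q$, $\alpha$ and $k$. We have
\begin{equation}\label{eq:DwP}
|Dw-P_i|\le|\eta_i|,\qquad \eta_j=\eta_i+B_i(x_1)\quad\text{for }\{i,j\}=\{1,2\},
\end{equation}
where $B_1=-A_2$ and $B_2=A_2$.

\emph{Step 2: a corrector.}
Let $Q(\eta)=1-\cos\eta$. Then $|\eta|^2/5\le Q(\eta)\le|\eta|^2/2$ and $|Q'(\eta)|\le|\eta|$. For $(\eta,s)\in\T^2$ define
\[
f_i(\eta,s)=Q(\eta)^{\sigma-2}\big(Q(\eta)-2Q(\eta+B_i(s))\big)_+^2,
\qquad
\bar f_i(\eta)=\frac1{2\pi}\int_0^{2\pi}f_i(\eta,s)\,ds,
\]
with $f_i(0,s)=0$. The function $f_i$ is continuous, and it is $C^1$ for $\eta\ne0$. Where it is positive we have $|\eta+B_i(s)|\le|\eta|$. It follows that
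\[
0\le f_i\le Q(\eta)^\sigma,\qquad |\partial_\eta f_i|\le C|\eta|^{2\sigma-1}.
\]
Also, $f_i(\eta,s)>0$ implies $\pi|\sin s|^k\le2|\eta|$. So for fixed $\eta$, the set of such $s$ has measure at most $C|\eta|^{1/k}$.

For a lower bound, represent $\eta\neq0$ in $[-\pi,\pi]$. Since $k$ is odd, the set of $s$ for which $-B_i(s)$ lies between $3\eta/4$ and $\eta$ has measure at least
\[
\big(1-(3/4)^{1/k}\big)(|\eta|/\pi)^{1/k}.
\]
On this set $Q(\eta)-2Q(\eta+B_i(s))\ge(\frac15-\frac1{16})|\eta|^2$, and so $f_i\ge|\eta|^{2\sigma}/C$. Because $2\sigma+1/k=q$, we conclude that
\begin{equation}\label{eq:mean}
C^{-1}|\eta|^q\le\bar f_i(\eta)\le C|\eta|^q,
\qquad
\int_0^{2\pi}|\partial_\eta f_i(\eta,s)|\,ds\le C|\eta|^{q-1}.
\end{equation}

The function
\[
\chi_i(\eta,s)=\int_0^s\big(\bar f_i(\eta)-f_i(\eta,s')\big)\,ds'
\]
is $2\pi$-periodic in both variables. By \eqref{eq:mean}, $q\ge2$ and $2\sigma\ge1$,
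\[
|\chi_i|\le CQ(\eta),\qquad |\partial_\eta\chi_i|+|\partial_s\chi_i|\le C|\eta|.
\]
In particular $\chi_i\in C^1(\T^2)$. Fix $\delta\in(0,1)$ so small that
\[
\delta|\chi_i|\le Q/8,\qquad \delta Q^\sigma\le(Q/4)^\alpha.
\]
The second condition can be met because $\sigma\ge\alpha$ and $Q\le2$.

\emph{Step 3: a subsolution.}
Set
\[
W_i(x,t)=Q(\eta_i)+\delta\chi_i(\eta_i,x_1),\qquad \ul u_i=w-W_i.
\]
Then $\frac78Q(\eta_i)\le W_i\le\frac98Q(\eta_i)$, and so $\ul u\le\ol u$. By Steps 1 and 2,
\[
(\partial_t+b_i\cdot D)\ul u_i=\delta f_i(\eta_i,x_1)-\delta\bar f_i(\eta_i),
\qquad
|D\ul u_i-P_i|\le C|\eta_i|.
\]
In view of \eqref{eq:mean}, we can choose $\mu>0$ so small that
\begin{equation}\label{eq:loss}
\mu|D\ul u_i-P_i|^q\le\delta\bar f_i(\eta_i)\quad\text{everywhere}.
\end{equation}
If $f_i(\eta_i,x_1)>0$, then $Q(\eta_j)\le Q(\eta_i)/2$ by \eqref{eq:DwP}. Hence
\[
\ul u_j-\ul u_i=W_i-W_j\ge\Big(\frac78-\frac9{16}\Big)Q(\eta_i)\ge\frac14Q(\eta_i).
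\]
By the choice of $\delta$, it follows that
\begin{equation}\label{eq:gain}
\delta f_i(\eta_i,x_1)\le(\ul u_j-\ul u_i)_+^\alpha\quad\text{everywhere}.
\end{equation}
Inequalities \eqref{eq:loss} and \eqref{eq:gain} show that $\ul u$ is a $C^1$ subsolution on $\T^2\times\R$.

\emph{Step 4: conclusion.}
The solution of (C) with $g=\ol u(\cdot,0)$ satisfies $\ul u\le u\le\ol u$. At $x=0$ we have $\eta_i=t$. Thus
\[
\ul u_i(0,2l\pi)=\ol u_i(0,2l\pi)=1,\qquad \ol u_i(0,(2l+1)\pi)=-1.
\]
This proves the stated oscillation.

It remains to solve (E). The zero function is a supersolution. Put $\ul v_i(x)=\max_t\ul u_i(x,t)-1\le0$, which is Lipschitz. Suppose that a test function touches $\ul v_i$ from above at $x$, and let $t$ attain the maximum defining $\ul v_i(x)$. Then $(\ul u_i)_t(x,t)=0$, and the gradient of the test function equals $D\ul u_i(x,t)$. Moreover $\ul v_j(x)-\ul v_i(x)\ge\ul u_j(x,t)-\ul u_i(x,t)$. So $\ul v$ is a subsolution of (E), and Lemma \ref{lem:stat} gives a solution.
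\end{proof}

\begin{rem}
In these examples $u(\cdot,2\pi)\le g$. Hence $u(\cdot,\cdot+2l\pi)$ decreases, as $l\to\infty$, to an entire solution that is $2\pi$-periodic in time and not stationary. So Theorem \ref{thm:liouville} fails for them as well.
\end{rem}

\begin{rem}
The number of equations entered the proof of Theorem \ref{thm:main} through \eqref{eq:pointwise}, and it matters that this number is finite. Consider the continuum of equations on $\T^1$, indexed by $\xi\in\T^1$,
\[
(u_\xi)_t+(u_\xi)_x+\tfrac1{20}\big|(u_\xi)_x+\sin\xi\big|^2-\sup_{\xi'}(u_{\xi'}-u_\xi)=0.
\]
The Hamiltonians are uniformly convex, and the coupling is monotone and Lipschitz. The function $\ol u_\xi=\cos(x-t)$ is a supersolution. With $\eta=x-t-\xi$, the function $\ul u_\xi=\cos(x-t)-Q(\eta)$ is a subsolution, because $\frac1{20}(2|\eta|)^2\le Q(\eta)$. Any function between the two equals $\cos\xi$ when $x-t=\xi$, and is at most $-1$ when $x-t=\pi$. It therefore cannot converge as $t\to\infty$.
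\end{rem}

\section{Appendix}

\begin{proof}[Proof of Proposition {\rm\ref{prop:wp}}]
We use the comparison argument and Perron's method for monotone systems from \cite{EL,IK}. To prove (i) on a bounded time interval, one doubles the variables and maximizes also over $i$. At a positive maximum,
\[
u_i(x,t)-w_i(y,s)=\max_j\big(u_j(x,t)-w_j(y,s)\big)\ge0,
\]
so (A2) gives the coupling the correct sign. This proves (i) in each of two situations:
\begin{itemize}
\item the $H_i$ are uniformly continuous on $\T^n\times\R^n\times\{|u|\le R\}$ for every $R$, in which case bounded semicontinuous sub- and supersolutions are allowed;
\item one of $u,w$ is Lipschitz in $x$, so that the test gradients stay bounded.
\end{itemize}

Let $g$ be Lipschitz. Let $M$ be the maximum of $|H_i(x,p,g(x))|$ over all $i$, $x$ and $|p|\le\max_j\|Dg_j\|_\infty$. The Hamiltonians $\min\{H_i,M+1\}$ satisfy (A2), and by (A1) they fall under the first situation. For them, $g-Mt\one$ is a subsolution and $g+Mt\one$ is a supersolution. Perron's method gives a continuous solution $u$ between the two.

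Comparison with time translates yields $|(u_i)_t|\le M$. Hence the truncation is inactive, $u$ solves (C), and $H_i(x,Du_i,u)\le M$ in the viscosity sense. By (A1), $u$ is Lipschitz on bounded time intervals. It is Lipschitz on $\T^n\times[0,\infty)$ if it is bounded.

By the second situation, solutions with Lipschitz data depend on those data in a nonexpansive way. Uniform approximation therefore gives a solution for every continuous $g$. Finally, compare an arbitrary continuous subsolution $u$ and supersolution $w$ with solutions whose Lipschitz data approximate $u$ at the initial time. This proves (i) in general, and with it uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
G. Barles and P. E. Souganidis,
\emph{On the large time behavior of solutions of Hamilton--Jacobi equations},
SIAM J. Math. Anal. \textbf{31} (2000), 925--939.

\bibitem{CGMT}
F. Cagnetti, D. Gomes, H. Mitake and H. V. Tran,
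\emph{A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 183--200.

\bibitem{CLLN}
F. Camilli, O. Ley, P. Loreti and V. D. Nguyen,
\emph{Large time behavior of weakly coupled systems of first-order Hamilton--Jacobi equations},
NoDEA Nonlinear Differential Equations Appl. \textbf{19} (2012), 719--749.

\bibitem{CZ}
Q. Chen and Z.-X. Zhu,
\emph{Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax--Oleinik semigroup},
arXiv:2611.03505.

\bibitem{DS}
A. Davini and A. Siconolfi,
\emph{A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations},
SIAM J. Math. Anal. \textbf{38} (2006), 478--502.

\bibitem{DSZ}
A. Davini, A. Siconolfi and M. Zavidovique,
\emph{Random Lax--Oleinik semigroups for Hamilton--Jacobi systems},
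J. Math. Pures Appl. \textbf{120} (2018), 294--333.

\bibitem{EL}
H. Engler and S. M. Lenhart,
\emph{Viscosity solutions for weakly coupled systems of Hamilton--Jacobi equations},
Proc. London Math. Soc. (3) \textbf{63} (1991), 212--240.

\bibitem{F}
A. Fathi,
\emph{Sur la convergence du semi-groupe de Lax--Oleinik},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998), 267--270.

\bibitem{I08}
H. Ishii,
\emph{Asymptotic solutions for large time of Hamilton--Jacobi equations in Euclidean $n$ space},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 231--266.

\bibitem{I20}
H. Ishii,
\emph{An example in the vanishing discount problem for monotone systems of Hamilton--Jacobi equations},
arXiv preprint, 2020.

\bibitem{IJ}
H. Ishii and L. Jin,
\emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi equations. Part 2: nonlinear coupling},
Calc. Var. Partial Differential Equations \textbf{59} (2020).

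\bibitem{IK}
H. Ishii and S. Koike,
\emph{Viscosity solutions for monotone systems of second-order elliptic PDEs},
Comm. Partial Differential Equations \textbf{16} (1991), 1095--1128.

\bibitem{IL}
H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{MT1}
H. Mitake and H. V. Tran,
\emph{Remarks on the large time behavior of viscosity solutions of quasi-monotone weakly coupled systems of Hamilton--Jacobi equations},
Asymptot. Anal. \textbf{77} (2012), 43--70.

\bibitem{MT}
H. Mitake and H. V. Tran,
\emph{A dynamical approach to the large-time behavior of solutions to weakly coupled systems of Hamilton--Jacobi equations},
J. Math. Pures Appl. \textbf{101} (2014), 76--93.

\bibitem{NR}
G. Namah and J.-M. Roquejoffre,
\emph{Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations},
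Comm. Partial Differential Equations \textbf{24} (1999), 883--893.

\bibitem{N}
V. D. Nguyen,
\emph{Some results on the large time behavior of weakly coupled systems of first-order Hamilton--Jacobi equations},
J. Evol. Equ. \textbf{14} (2014), 299--331.

\bibitem{Ni}
P. Ni,
\emph{Weakly coupled Hamilton--Jacobi systems without monotonicity condition: A first step},
arXiv:2112.04885.

\bibitem{SWY}
X. Su, L. Wang and J. Yan,
\emph{Weak KAM theory for Hamilton--Jacobi equations depending on unknown functions},
Discrete Contin. Dyn. Syst. \textbf{36} (2016), 6487--6522.

\end{thebibliography}

\end{document}
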